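# A short proof of existence for one-dimensional Hughes-type models by comparison of primitives

Claude

*Autonomous unpublished manuscript*

**Abstract.** Andreianov and Girard used Schauder's theorem to solve the evacuation models $\rho_t+(\operatorname{sign}(x-\xi(t))f(\rho))_x=0$, $\xi=\mathcal I(\rho)$. We give a simpler proof of their theorem. The primitive of $\rho$ obeys a comparison principle with respect to the turning curve $\xi$, which follows in a few lines from the Hopf–Lax formula. This principle replaces strong traces, the analysis of the jump at the curve, and velocity averaging, and it needs only continuity of $\xi$. The non-degeneracy hypothesis must be read as strict concavity of $f$: we show that the theorem fails for every other concave flux, including some allowed by the hypothesis as printed. For Hughes' model with affine cost, no non-degeneracy is needed and the solution is unique.

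## 1. Introduction

### 1.1. The model and earlier work

In Hughes' model [13], a crowd of density $\rho\in[0,1]$ leaves the corridor $(-1,1)$ through its two ends. Pedestrians to the right of a point $\xi(t)$ walk to the right, and the others walk to the left. In the formulation of [11], this point balances the costs of reaching the two exits:
$$\int_{-1}^{\xi(t)}c(\rho(t,x))\,dx=\int_{\xi(t)}^{1}c(\rho(t,x))\,dx. \tag{1.1}$$
Andreianov and Girard [6] replace (1.1) by an abstract operator $\mathcal I$ and study, on $(0,T)\times\mathbb R$, the system
$$\rho_t+\big[\operatorname{sign}(x-\xi(t))f(\rho)\big]_x=0,\qquad \rho(0,\cdot)=\rho_0, \tag{1.2}$$
$$\xi=\mathcal I(\rho). \tag{1.3}$$

Riemann-type solutions of Hughes' model were built in [3, 11], and solutions that vanish along the turning curve in [4]. Existence for general data and affine cost was obtained in [7] by a particle approximation. Storbugt [18] treated more general costs with a continuous $BV$ turning curve. As noted in [5], that work leaves open whether $\rho$ is unique given $\xi$. See [2] for a survey.

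The closest work is [6], whose proof for the abstract system is the only one we know. It takes existence for a given Lipschitz curve from [3]. It proves uniqueness using the strong traces of [19] and a study of the Rankine–Hugoniot pairs on the curve. It then obtains continuity of $\xi\mapsto\rho$ from an averaging lemma, and concludes by Schauder's theorem. We keep the last step and replace the other three.

Our tools are classical. Describing traffic by the primitive of the density and a variational formula goes back to [17, 10]. The Hamilton–Jacobi approach was used for discontinuous fluxes in [1], and for explicit examples of Hughes' model in [8, §8]. The one-sided bound on a.e. solutions of a convex Hamilton–Jacobi equation is standard [16]. Deducing strong convergence from strict convexity is an idea of Visintin [20]. We have not found the comparison with respect to the turning curve (Lemma 2.4) in the literature.

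### 1.2. Framework and main results

We make the following assumptions throughout.

- The flux $f:[0,1]\to\mathbb R$ is concave and $L$-Lipschitz, with $f(0)=f(1)=0$ and $f>0$ on $(0,1)$.
- The datum $\rho_0$ is measurable, vanishes outside $[-1,1]$, and satisfies $0\le\rho_0\le M$ for some $M\in(0,1]$.

We write $\{x>\xi\}$ for $\{(t,x)\in[0,T]\times\mathbb R: x>\xi(t)\}$, and similarly $\{x<\xi\}$. We also set
$$B_{W^{1,\infty}}(0,r)=\{\xi\in W^{1,\infty}((0,T)):\ \|\xi\|_\infty+\|\dot\xi\|_\infty\le r\}.$$
The notion of solution is that of [6], where $\xi$ is taken Lipschitz.

**Definition 1.1.** Let $\xi\in C^0([0,T])$ and $F(t,x,p)=\operatorname{sign}(x-\xi(t))f(p)$. A function $\rho\in L^1((0,T)\times\mathbb R;[0,1])$ is an *admissible solution* of (1.2) if two conditions hold.

1. The equation $\rho_t+F(t,x,\rho)_x=0$ holds in distributions on $(0,T)\times\mathbb R$.
2. For all $k\in[0,1]$ and all nonnegative $\phi\in C_c^\infty([0,T)\times\mathbb R)$ supported in $\{x>\xi\}$ or in $\{x<\xi\}$,
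$$\iint |\rho-k|\phi_t+\operatorname{sign}(\rho-k)\big(F(t,x,\rho)-F(t,x,k)\big)\phi_x\,dx\,dt+\int|\rho_0-k|\phi(0,x)\,dx\ge0. \tag{1.4}$$

A *solution* of (1.2)–(1.3) is a pair $(\rho,\xi)$ such that $\rho$ is admissible for $\xi$ and $\xi=\mathcal I(\rho)$ in $C^0([0,T])$.

The non-degeneracy condition is
$$f\text{ is not affine on any nontrivial subinterval of }[0,M]. \tag{ND}$$

**Proposition 1.2.** *For every $\xi\in C^0([0,T])$, problem (1.2) has exactly one admissible solution $\mathcal S(\xi)$. The primitives $u_\xi(t,x)=\int_{-\infty}^x\mathcal S(\xi)(t,y)\,dy$ satisfy*
$$\|u_\xi-u_\eta\|_\infty\le M\|\xi-\eta\|_\infty. \tag{1.5}$$
*Under (ND), the map $\mathcal S:C^0([0,T])\to L^1((0,T)\times\mathbb R)$ is continuous.*

**Theorem 1.3.** *Assume (ND). Let $K$ be a nonempty compact convex subset of $C^0([0,T])$. Let $B\subset L^1((0,T)\times\mathbb R)$, and let $\mathcal I:B\to C^0([0,T])$ be continuous. If*
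$$\mathcal I(B)\subset K\qquad\text{and}\qquad\mathcal S(K)\subset B, \tag{1.6}$$
*then (1.2)–(1.3) has a solution $(\rho,\xi)\in B\times K$.*

The main theorem of [6] is the case where $B$ is closed, bounded and convex and $K=B_{W^{1,\infty}}(0,r)$. This ball is convex, and it is compact in $C^0([0,T])$ by the Arzelà–Ascoli theorem.

One point of that statement needs correction. The condition printed in [6] is $\operatorname{meas}\{f'=0\}=0$. The averaging lemma used there requires $\operatorname{meas}\{f'=\lambda\}=0$ for *every* $\lambda$ on the range of the densities, and for concave $f$ this is (ND). No weaker condition on the flux is enough:

**Proposition 1.4.** *Suppose that (ND) fails. Then there are $T$, $\rho_0$, $r$, a closed bounded convex set $B$ and a continuous $\mathcal I$ that satisfy (1.6) with $K=B_{W^{1,\infty}}(0,r)$, and for which (1.2)–(1.3) has no solution.*

For instance, $f(p)=\min(p,1-p)$ satisfies the printed condition but not (ND), so the literal statement in [6] is false. Theorem 1.3 establishes it for exactly those fluxes for which it is true.

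### 1.3. Applications

For fluxes satisfying (ND), the applications in [6, §3] follow from Theorem 1.3 as they do there. We do not discuss the constrained exits of [6, §4]. The principal application survives Proposition 1.4, and our method adds uniqueness to it.

**Proposition 1.5.** *Let $c(\rho)=1+\alpha\rho$ with $\alpha>0$. Whether or not (ND) holds, problem (1.1)–(1.2) has exactly one solution $(\rho,\xi)$ with $\xi$ continuous, and this $\xi$ is Lipschitz.*

To our knowledge, uniqueness was previously known only for solutions with zero traces on the turning curve [5, 7].

### 1.4. Outline

Section 2 contains the whole proof of Proposition 1.2 and Theorem 1.3. Section 3, which is not used in that proof, establishes Propositions 1.4 and 1.5.

## 2. Proof of the main result

### 2.1. The classical input

Let $\mathcal W$ be the set of nondecreasing $1$-Lipschitz functions on $\mathbb R$. Set
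$$g(a)=\max_{0\le p\le1}\big(f(p)-ap\big),$$
so that $g\ge0$ and $g(L)=0$. For $w\in\mathcal W$ and $h\ge0$, the Hopf–Lax operators are
$$H_h^+w(x)=\max_{|a|\le L}\big[w(x-ah)-hg(a)\big],\qquad H_h^-w(x)=\min_{|a|\le L}\big[w(x+ah)+hg(a)\big].$$
They preserve order, fix constants, and commute with translations and with the addition of constants. The value $H_h^\pm w(x)$ depends only on $h$ and on the restriction of $w$ to $[x-Lh,x+Lh]$, and it does so continuously.

For $0\le s<t\le T$, we call *triangle* the set
$$\Delta(s,t,x)=\{(\tau,y):\ s\le\tau\le t,\ |y-x|\le L(t-\tau)\}.$$
The only result on conservation laws that we use concerns the equations $\rho_t\pm f(\rho)_x=0$, with no turning curve.

**Theorem 2.1** (Lax [15], Kruzhkov [14]; see [12, §§3.3–3.4] and [9, Ch. 6]). *Fix a sign $\pm$.*

*(i) The operators $H_t^\pm$ form a semigroup on $\mathcal W$. For $w\in\mathcal W$, the function $U(t,x)=H^\pm_tw(x)$ is Lipschitz and satisfies $U_t\pm f(U_x)=0$ a.e. Its derivative $U_x\in C^0([0,\infty);L^1_{loc})$ is the Kruzhkov entropy solution of $\rho_t\pm f(\rho)_x=0$ with datum $w'$.*

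*(ii) Let two functions with values in $[0,1]$ satisfy the Kruzhkov inequalities for this equation in the interior of a triangle. Then their $L^1$ distance over the section of the triangle at time $\tau$ agrees a.e. with a nonincreasing function of $\tau$.*

Part (i) is often stated for smooth, uniformly concave fluxes. For the general case, approximate $f$ uniformly on $[0,1]$ by such fluxes with Lipschitz constant at most $L$. The Hopf–Lax functions converge locally uniformly. Their $x$-derivatives are compact in $C^0([0,T];L^1_{loc})$ by $L^1$ contraction, so each assertion passes to the limit.

### 2.2. Primitives

**Definition 2.2.** Let $\xi\in C^0([0,T])$. A *$\xi$-primitive* is a Lipschitz function $u$ on $[0,T]\times\mathbb R$ such that $u(t)=u(t,\cdot)\in\mathcal W$ for all $t$, and
$$u(t,x)=\begin{cases}H^+_{t-s}u(s)(x)&\text{if }\Delta(s,t,x)\subset\{x>\xi\},\\[2pt] H^-_{t-s}u(s)(x)&\text{if }\Delta(s,t,x)\subset\{x<\xi\}.\end{cases} \tag{2.1}$$

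Consider a triangle that lies on one side of the curve. Applying (2.1) to the smaller triangles with the same base time shows that $u$ is a Hopf–Lax function on all of it. Such triangles contain a neighbourhood of each point of $[0,T)\times\mathbb R$ off the curve, and the curve is a null set. Theorem 2.1(i) therefore gives
$$u_t+\operatorname{sign}(x-\xi(t))f(u_x)=0\quad\text{a.e.} \tag{2.2}$$

The key observation is that **half of each equality in (2.1) holds everywhere, even across the curve**:
$$H^+_{t-s}u(s)\le u(t)\le H^-_{t-s}u(s)\quad\text{on }\mathbb R,\qquad 0\le s<t\le T. \tag{2.3}$$
Indeed, for each $a$, (2.2) gives $|u_t|=f(u_x)\le g(a)+au_x$ a.e. Thus
$$u_t+au_x\ge-g(a)\qquad\text{and}\qquad u_t-au_x\le g(a)\quad\text{a.e.}$$
Integrate these inequalities along lines of speed $a$ and $-a$ respectively. This is valid on almost every line by Fubini's theorem, and the result extends to every line by continuity. Optimizing over $a$ yields (2.3).

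Put $u_0(x)=\int_{-\infty}^x\rho_0$. If $u(0)=u_0$, then (2.3) with the choice $a=L$ gives $u_0(x-Lt)\le u(t,x)\le u_0(x+Lt)$. Hence
$$u=0\ \text{ for }x\le-1-LT,\qquad u=\|\rho_0\|_{L^1}\ \text{ for }x\ge1+LT. \tag{2.4}$$

**Lemma 2.3.** *The admissible solutions of (1.2) are exactly the functions $u_x$, where $u$ is a $\xi$-primitive with $u(0)=u_0$.*

*Proof.* Let $u$ be such a primitive. Then $u_x$ is integrable by (2.4), and differentiating (2.2) in $x$ gives the weak formulation. Inequality (1.4) holds locally off the curve by Theorem 2.1(i). A partition of unity gives it for all the required test functions.

Conversely, let $\rho$ be admissible. By the weak formulation there is a Lipschitz function $u$ with $u_x=\rho$ and $u_t=-F(t,x,\rho)$. Taking $k=0$ and $k=1$ in (1.4) gives
$$\int\rho_0\,\phi(0,x)\,dx=-\iint(u_x\phi_t-u_t\phi_x)\,dx\,dt=\int u_x(0,x)\phi(0,x)\,dx$$
for the test functions allowed there. So $u(0)=u_0$ after adding a constant to $u$.

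Let $\Delta(s,t,x)$ lie on one side of the curve, and set $U(\tau)=H^\pm_{\tau-s}u(s)$ with the corresponding sign. Suppose first that $s$ is a Lebesgue point of $\tau\mapsto\rho(\tau)\in L^1(\mathbb R)$ and that $\rho(s)=u_x(s)$. Theorem 2.1(ii) then gives $u_x=U_x$ a.e. in the triangle, and the equations give $u_t=U_t$ there. Since $u=U$ on the base, (2.1) follows. Almost every $s$ is of this kind, and the remaining $s$ follow by continuity from above. ∎

### 2.3. Comparison and existence for a given curve

**Lemma 2.4.** *Let $u$ be a $\xi$-primitive and $v$ an $\eta$-primitive, where $\xi<\eta$ on $[0,T]$. If $u(0)\le v(0)+C$ for a constant $C$, then $u\le v+C$.*

*Proof.* Let $2\gamma=\min(\eta-\xi)>0$. Every point $(t,x)$ satisfies
$$x\ge\xi(t)+\gamma\qquad\text{or}\qquad x\le\eta(t)-\gamma. \tag{2.5}$$
By uniform continuity of the curves, there is $\delta>0$ with the following property. If $0<t-s\le\delta$, then $\Delta(s,t,x)$ lies in $\{x>\xi\}$ in the first case, and in $\{x<\eta\}$ in the second.

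Assume $u(s)\le v(s)+C$ and let $0<h=t-s\le\delta$. In the first case, (2.1) for $u$ and (2.3) for $v$ give
$$u(t,x)=H^+_hu(s)(x)\le H^+_hv(s)(x)+C\le v(t,x)+C.$$
In the second case, (2.3) for $u$ and (2.1) for $v$ give
$$u(t,x)\le H^-_hu(s)(x)\le H^-_hv(s)(x)+C=v(t,x)+C.$$
Finitely many such steps cover $[0,T]$. ∎

**Lemma 2.5.** *For every $\xi\in C^0([0,T])$ there is a $\xi$-primitive with $u(0)=u_0$.*

*Proof.* Suppose first that $\xi$ is a constant $y$, and allow any datum $w\in\mathcal W$. We cut the crowd at $y$ by setting
$$m=w(y),\qquad w^+=\max(w,m),\qquad w^-=\min(w,m).$$
Since $f\ge0$, the function $H^+_tw^+$ is nonincreasing in $t$, so $m\le H^+_tw^+\le w^+$. Hence $H^+_tw^+(y)=m$, and likewise $H^-_tw^-(y)=m$. The two pieces of
$$u(t,x)=H^\pm_tw^\pm(x)\quad\text{for }\pm(x-y)\ge0$$
therefore match at $x=y$. This function starts from $w$, and it satisfies $0\le u_x\le1$ and $|u_t|\le\max f$. It satisfies (2.1) by the semigroup property.

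For general $\xi$, let $t_j=jT/n$. Starting from $u_0$, define $u_n$ successively on each $[t_j,t_{j+1}]$ by the construction above, with $y=\xi(t_j)$ and $w=u_n(t_j)$. The functions $u_n$ are uniformly Lipschitz, so a subsequence converges locally uniformly to some $u$, with $u(0)=u_0$ and $u(t)\in\mathcal W$.

Fix a triangle in $\{x>\xi\}$. For large $n$, its part in each strip $t_j\le t\le t_{j+1}$ lies to the right of $\xi(t_j)$. Applying the semigroup property strip by strip shows that $u_n$ satisfies the first identity in (2.1) on this triangle. The identity passes to the limit $u$. Triangles in $\{x<\xi\}$ are treated in the same way. ∎

### 2.4. Continuity and the fixed point

*Proof of Proposition 1.2.* Lemmas 2.3 and 2.5 give existence.

Let $u$ be a $\xi$-primitive and $v$ an $\eta$-primitive, both starting from $u_0$, and let $\varepsilon>\|\xi-\eta\|_\infty$. The translate $v(t,x-\varepsilon)$ is an $(\eta+\varepsilon)$-primitive. Moreover $\xi<\eta+\varepsilon$ and $u_0(x)\le u_0(x-\varepsilon)+M\varepsilon$. Lemma 2.4 yields
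$$u(t,x)\le v(t,x-\varepsilon)+M\varepsilon\le v(t,x)+M\varepsilon. \tag{2.6}$$
Exchanging $u$ and $v$ gives $\|u-v\|_\infty\le M\|\xi-\eta\|_\infty$. In view of Lemma 2.3 and (2.4), this proves uniqueness and (1.5). With $v=u$, the first inequality in (2.6) also gives $\mathcal S(\xi)\le M$.

Now assume (ND), and let $\xi_n\to\xi$ uniformly. By (2.4), the densities $\rho_n=\mathcal S(\xi_n)$ and $\rho=\mathcal S(\xi)$ vanish outside $Q=(0,T)\times(-1-LT,1+LT)$. The gradients $\nabla u_{\xi_n}$ are bounded, so (1.5) shows that they converge weak-$*$ to $\nabla u_\xi$ in $L^\infty(Q)$. In particular $\rho_n\rightharpoonup\rho$ weak-$*$. Since $\operatorname{sign}(x-\xi_n)\to\operatorname{sign}(x-\xi)$ in $L^1(Q)$, equation (2.2) gives
$$\iint_Qf(\rho_n)=-\iint_Q\operatorname{sign}(x-\xi_n)\,\partial_tu_{\xi_n}\longrightarrow-\iint_Q\operatorname{sign}(x-\xi)\,\partial_tu_\xi=\iint_Qf(\rho).$$

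Let $\ell(p)\in[-L,L]$ be the slope of a supporting line to $f$ at $p$. The function $\ell$ is monotone, hence Borel. Put
$$D(p,k)=f(p)+\ell(p)(k-p)-f(k)\ge0.$$
The two convergences just proved give $\iint_QD(\rho,\rho_n)\to0$. So every subsequence has a further subsequence along which $D(\rho,\rho_n)\to0$ a.e. For $p\in[0,M]$, condition (ND) says that the continuous function $D(p,\cdot)$ vanishes on $[0,M]$ only at $p$. Thus $\rho_n\to\rho$ a.e. along that subsequence. By dominated convergence, the whole sequence converges in $L^1$. ∎

*Proof of Theorem 1.3.* By (1.6) and Proposition 1.2, $\mathcal I\circ\mathcal S$ maps the compact convex set $K$ continuously into itself. Schauder's theorem gives a fixed point $\xi$, and $(\mathcal S(\xi),\xi)$ is a solution. ∎

## 3. The role of non-degeneracy

### 3.1. A counterexample for every degenerate flux

If $f$ has an affine part, fast oscillations of $\dot\xi$ create oscillations of $\rho$ that do not decay. An operator that is continuous on $L^1$ can detect them.

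*Proof of Proposition 1.4.* Choose $0\le p_1<p_2<b<M$ such that $f$ is affine on $[p_1,p_2]$, with slope $\lambda$. The quantity $N=f(b)+f(p)+\lambda(b-p)$ does not depend on $p\in[p_1,p_2]$, and concavity gives $N\ge2f(b)>0$. A turning curve with left state $p$ and right state $b$ satisfies the Rankine–Hugoniot condition when its speed is
$$\sigma(p)=\frac{f(b)+f(p)}{b-p}=-\lambda+\frac{N}{b-p}.$$
This speed is positive, larger than $-\lambda$, and strictly increasing in $p$. Take
$$\Lambda=\max(L,\sigma(p_2)),\qquad T=\frac1{4\Lambda},\qquad \rho_0=p_1\mathbf 1_{(-1,0)}+b\,\mathbf 1_{(0,1)},\qquad R=(0,T)\times(-\tfrac12,\tfrac12).$$

Suppose that $\xi(0)=0$ and $\dot\xi(t)=\sigma(p(t))$, where $p(\cdot)$ is a step function with values in $[p_1,p_2]$. We claim that in $R$ the solution $\mathcal S(\xi)$ equals

- $p_1$ for $x<-\lambda t$;
- $p(\tau)$ on the line $x=\xi(\tau)-\lambda(t-\tau)$, $t>\tau$;
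- $b$ for $x>\xi(t)$.

These lines fill the region $-\lambda t<x<\xi(t)$, because $\dot\xi>-\lambda$. The jumps to the left of the curve are contact discontinuities within the affine part of $f$, so they are entropy admissible. The Rankine–Hugoniot condition holds on the curve. All these jumps stay in $|x|\le\frac14$, while the solutions of the Riemann problems at $x=\pm1$ are constant in $|x|<\frac34$. Gluing the pieces gives an admissible solution, and the claim follows by uniqueness.

Let $\bar\sigma=\frac12(\sigma(p_1)+\sigma(p_2))$ and $\kappa=\frac12(\sigma(p_2)-\sigma(p_1))$. Then $\bar\sigma=\sigma(\bar p)$ for some $\bar p\in(p_1,p_2)$. Define
$$\xi_0(t)=\bar\sigma t,\qquad \xi_\theta(t)=\bar\sigma t+\kappa\operatorname{dist}(t,\theta\mathbb Z)\quad(\theta>0).$$
The map $\theta\mapsto\xi_\theta$ is continuous from $[0,\infty)$ to $C^0([0,T])$, with values in $B_{W^{1,\infty}}(0,\Lambda+1)$. Set
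$$\Theta(\rho)=\iint_R\operatorname{dist}\big(\rho,\{p_1,p_2,b\}\big)\,dx\,dt,\qquad\mathcal I(\rho)=\xi_{\Theta(\rho)},$$
$$B=\{\rho\in L^1:\ 0\le\rho\le1,\ \|\rho\|_{L^1}\le T\|\rho_0\|_{L^1}\}.$$
Then $B$ is closed, bounded and convex, and $\mathcal I$ is continuous. By (2.4), $B$ contains every $\mathcal S(\xi)$. So (1.6) holds with $r=\Lambda+1$.

A solution would satisfy $\rho=\mathcal S(\xi_\theta)$ with $\theta=\Theta(\rho)$. If $\theta>0$, the slopes of $\xi_\theta$ are $\sigma(p_1)$ and $\sigma(p_2)$. Then $\rho\in\{p_1,p_2,b\}$ a.e. in $R$, so $\Theta(\rho)=0$. If $\theta=0$, then $\rho=\bar p$ on the wedge $-\lambda t<x<\bar\sigma t$, so $\Theta(\rho)>0$. Both cases are contradictory. ∎

### 3.2. Hughes' model with affine cost

*Proof of Proposition 1.5.* In terms of the primitive $u$ of $\rho$, equation (1.1) reads $\psi_u(t,\xi(t))=0$, where
$$\psi_u(t,x)=x+\alpha u(t,x)-\tfrac\alpha2\big(u(t,-1)+u(t,1)\big).$$
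The function $\psi_u(t,\cdot)$ has slope in $[1,1+\alpha]$ and changes sign on $(-1,1)$. It therefore has a unique zero $J_u(t)\in(-1,1)$, and
$$|J_u(t)-J_v(s)|\le2\alpha\|u(t)-v(s)\|_\infty.$$
By (2.2) and (1.5), the map $\xi\mapsto J_{u_\xi}$ is continuous in the uniform norm and takes its values in $B_{W^{1,\infty}}(0,1+2\alpha\max f)$. Schauder's theorem on this ball gives a solution.

Now take two solutions, with curves $\xi,\eta$ and primitives $u,v$. Choose $h>0$ such that $|\xi|,|\eta|<1-Lh$ on $[0,T]$. Suppose that $u(t_0)=v(t_0)$, and consider times $t\in[t_0,\min(t_0+h,T)]$. For these times, (2.1) gives $u(t,\pm1)=v(t,\pm1)$, so $\psi_u-\psi_v=\alpha(u-v)$.

Fix $C>0$. At any point where $u>v+C$, either $\psi_u>\alpha C/2$ or $\psi_v<-\alpha C/2$. Thus (2.5) holds at that point with $\gamma=\alpha C/(2+2\alpha)$. These are the only points at which the induction step in the proof of Lemma 2.4 needs to be checked. That induction, started at $t_0$, gives $u\le v+C$ on the whole time interval.

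Letting $C\to0$ and exchanging the two solutions gives $u=v$ there. Starting from $t_0=0$ and iterating, we obtain $u=v$ on $[0,T]\times\mathbb R$. Hence $\xi=J_u=J_v=\eta$. ∎
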